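\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\Xd}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ddr}{\mathrm d}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}_T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
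\newcommand{\step}[1]{\medskip\noindent\textbf{Step} #1.}

\title[A short proof of the cross estimates]{A short proof of the cross estimates\\ for mean-field approximation and Gibbs relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ Langevin particles with weak and merely bounded mean-field interactions. A theorem of Bernou and Duerinckx states that the mean-field error approaches its equilibrium value at rate $O(N^{-1}e^{-ct})$, and the $m$-particle correlation function at rate $O(N^{1-m}e^{-ct})$. We give a short proof, with the same assumptions, the same norms, and the same dependence on $m$. It does not use the hierarchy of equations for correlations. As in the Kirkwood--Thomas method for quantum spin systems, we collect all correlation functions into one logarithm, and we estimate it in a Banach algebra of exponentially converging paths. The main step then reduces to a scalar inequality.
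\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{MSC-class:} Primary 60K35; Secondary 35Q70, 35Q84, 82C22, 82C31.

\section{Introduction}

\subsection{General overview}
This note concerns $N$ Brownian particles in the phase space $\Xd:=\R^d\times\R^d$ that follow the underdamped Langevin dynamics
\begin{equation}\label{eq:sde}
\ddr X^i_t=V^i_t\,\ddr t,\qquad
\ddr V^i_t=\Big(-\beta V^i_t-\nabla A(X^i_t)+\frac\kappa N\sum_{j=1}^NK(X^i_t,X^j_t)\Big)\ddr t+\sqrt2\,\ddr B^i_t.
\end{equation}
Here $B^1,\ldots,B^N$ are independent Brownian motions, $\beta>0$ is fixed, and the coupling constant $\kappa\ge0$ will be small independently of $N$. The force kernel and the confinement satisfy
\begin{equation}\label{eq:ass}
K\in L^\infty(\R^{2d})^d,\qquad \nabla^2A\ge\lambda\Id\quad\text{for some $\lambda>0$}.
\end{equation}
We fix a bounded Borel representative of $K$; setting $K(x,x)=0$ removes self-interactions. The law $F^N$ of the system, a symmetric function of the variables $z_i=(x_i,v_i)$, solves the Liouville equation, which we supplement with chaotic data:
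\begin{equation}\label{eq:Liouville}
\left\{\begin{aligned}
&\partial_tF^N+\sum_{i=1}^Nv_i\cdot\nabla_{x_i}F^N=\sum_{i=1}^N\Div_{v_i}\Big(\Big(\nabla_{v_i}+\beta v_i+\nabla A(x_i)-\frac\kappa N\sum_{j=1}^NK(x_i,x_j)\Big)F^N\Big),\\
&F^N|_{t=0}=\mu_\circ^{\otimes N}.
\end{aligned}\right.
\end{equation}

\subsubsection{Propagation of chaos}
For large $N$, the $m$-particle marginal $F^{N,m}$ is close to $\mu^{\otimes m}$, where $\mu$ solves the Vlasov--Fokker--Planck equation
\begin{equation}\label{eq:VFP}
\partial_t\mu+v\cdot\nabla_x\mu=\Div_v\big((\nabla_v+\beta v+\nabla A-\kappa K\ast\mu)\mu\big),\qquad\mu|_{t=0}=\mu_\circ,
\end{equation}
with $K\ast\mu(x):=\int_\Xd K(x,y)\mu(y,w)\,\ddr y\,\ddr w$. Finer information is carried by the correlation functions $G^{N,m}$, which are defined recursively by the cluster expansion
\begin{equation}\label{eq:cluster}
F^{N,m}(z_1,\ldots,z_m)=\sum_{\sigma\vdash\set m}\ \prod_{P\in\sigma}G^{N,\sharp P}(z_P),\qquad 1\le m\le N,
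\end{equation}
where $\sigma$ ranges over partitions of $\set m:=\{1,\ldots,m\}$. The natural orders of magnitude are $N^{-1}$ for the mean-field error and $N^{1-m}$ for $G^{N,m}$. For various models, we refer to~\cite{LL} for the former, to~\cite{D21,HR} for the latter, and to~\cite{BD24,Xie} for correlation estimates that are uniform in time.

\subsubsection{Relaxation to equilibrium}
For small $\kappa$, equations~\eqref{eq:Liouville} and~\eqref{eq:VFP} have unique steady states $M^N$ and $M$, which are Gibbs measures when $K$ derives from a symmetric pair potential. We write $M^{N,m}$ and $C^{N,m}$ for the marginals and correlation functions of $M^N$. For Lipschitz forces, exponential convergence to equilibrium at a rate independent of $N$ was obtained by coupling in~\cite{BGM} and by hypocoercivity in~\cite{Mon,GLWZ}.

\subsubsection{Cross error estimate}
Bernou and Duerinckx~\cite{BD} discovered that the two rates multiply:
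\[F^{N,m}_t-\mu_t^{\otimes m}-M^{N,m}+M^{\otimes m}=O(N^{-1}e^{-c_0t}),\qquad G^{N,m}_t-C^{N,m}=O(N^{1-m}e^{-c_0t}).\]
Their proof is the only one that we know of. It starts from the cubic hierarchy of equations for correlations derived in~\cite{HR}. Building on~\cite{Xie}, it runs three hierarchical bootstrap arguments, for the relaxation of marginals, for the size of correlations, and for their relaxation. These are then combined with the relaxation of $\mu$, with propagation of chaos, and with an expansion of second-order differences of tensor products.

\subsubsection{Overview of the argument}
We replace this scheme by two observations.
\begin{enumerate}[---]
\item \emph{One norm measures both size and relaxation.} The norm
\[[u]_T=\|u(T)\|+\sup_{0\le t\le T}e^{c_0t}\|u(t)-u(T)\|\]
behaves like the supremum norm under products and in Duhamel's formula. The cross estimates are the usual bounds on $F^{N,m}-\mu^{\otimes m}$ and on $G^{N,m}$, written in this norm. No stationary equation has to be subtracted, and the steady states only appear at the end, as limits.

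\smallskip\item \emph{One equation governs all correlations.} The correlation functions are the components of the logarithm $g$ of $F^N$ for a suitable commutative product. The equation for $g$ follows from the chain rule. In the term describing the interaction of particles $i$ and $j$, all components that involve neither of them cancel out. As a result, the sum $y$ of the norms of the components that involve a given particle satisfies
\[y\le C\|\mu_\circ\|_{L^2(\omega)}+C\kappa e^{4y},\]
with the weighted norm defined below. Hence $y$ is bounded for small $\kappa$. Since this sum contains $\binom{N-1}{m-1}$ copies of $G^{N,m}$, the factor $N^{1-m}$ comes from counting.
\end{enumerate}

The second observation adapts a known device. The exponential ansatz, the cancellation, and the sum over sets containing a given site are those of the Kirkwood--Thomas method for ground states of quantum spin systems~\cite{KT,DK}, in the form given by Yarotsky~\cite{Yar}; see~\cite{BDL} for an exposition and for the link with the coupled cluster method. Viewing truncated correlations as a logarithm is classical~\cite[Section~4.4]{Ruelle}, and the underlying orthogonal decomposition has been used for mean-field systems, e.g.\ in~\cite{BD,DJ}. From~\cite{Xie,BD} we keep the use of dissipation in all variables at once and the continuity argument, and from~\cite{BD} the idea of changing the one-particle norm before tensorizing. Our contribution is to carry the Kirkwood--Thomas method over to the Liouville equation and to combine it with the norm $[\,\cdot\,]_T$.

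\subsection{Main results}
Estimates are stated in the weighted norms
\[\|h\|_{L^2(\omega^{\otimes m})}^2:=\int_{\Xd^m}\omega^{\otimes m}|h|^2,\qquad\omega(x,v):=e^{\beta(\frac12|v|^2+A(x))}.\]
We assume~\eqref{eq:ass} throughout. Given $\mu_\circ\in\Pc(\Xd)\cap L^2(\omega)$, we denote by
\[F^N\in C\big(\R_+;\Pc(\Xd^N)\cap L^2(\omega^{\otimes N})\big),\qquad\mu\in C\big(\R_+;\Pc(\Xd)\cap L^2(\omega)\big)\]
the weak solutions of~\eqref{eq:Liouville} and~\eqref{eq:VFP}. The first statement contains~\cite[Proposition~1.1]{BD}. Its estimates are ingredients in the original proof of the cross estimates, while here they are by-products.

\begin{prop}\label{prop:main}
There are $c_0>0$, depending only on $d,\beta,\lambda$, and $\kappa_0,C>0$, depending only on $d,\beta,K,A,\|\mu_\circ\|_{L^2(\omega)}$, such that the following hold for $\kappa\in[0,\kappa_0]$, $1\le m\le N$, and $t\ge0$.
\begin{enumerate}[(i)]
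\item \emph{Correlation estimates and propagation of chaos:}
\[\|G^{N,m}_t\|_{L^2(\omega^{\otimes m})}\le(Cm)^mN^{1-m},\qquad\|F^{N,m}_t-\mu_t^{\otimes m}\|_{L^2(\omega^{\otimes m})}\le C^mN^{-1}.\]
\item \emph{Gibbs relaxation:} Equations~\eqref{eq:Liouville} and~\eqref{eq:VFP} have unique steady states $M^N\in\Pc(\Xd^N)\cap L^2(\omega^{\otimes N})$ and $M\in\Pc(\Xd)\cap L^2(\omega)$, and
\[\|F^{N,m}_t-M^{N,m}\|_{L^2(\omega^{\otimes m})}\le C^me^{-c_0t}.\]
\end{enumerate}
\end{prop}

The main result is~\cite[Theorem~1.2]{BD}.

\begin{theor}[Cross mean-field/relaxation error]\label{thm:main}
With constants $c_0,\kappa_0,C$ as in Proposition~\ref{prop:main}, for all $\kappa\in[0,\kappa_0]$, $1\le m\le N$, and $t\ge0$,
\begin{align}
\big\|F^{N,m}_t-\mu_t^{\otimes m}-M^{N,m}+M^{\otimes m}\big\|_{L^2(\omega^{\otimes m})}&\le C^mN^{-1}e^{-c_0t},\label{eq:main1}\\
\big\|G^{N,m}_t-C^{N,m}\big\|_{L^2(\omega^{\otimes m})}&\le(Cm)^mN^{1-m}e^{-c_0t}.\label{eq:main2}
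\end{align}
\end{theor}

No result on interacting systems is used in the proof. Beyond textbook facts, we only quote that test functions form a core for the generator of a single particle without interaction. The overdamped dynamics is covered by the same argument; see Section~\ref{sec:over}.

\subsection*{Notation}
\begin{enumerate}[---]
\item Adding a constant to $A$ multiplies the norm of $L^2(\omega^{\otimes m})$ by the $m$-th power of a constant, which does not affect the statements. We may thus assume that $M_0:=\omega^{-1}$ is a probability density.
\item From now on, $C\ge1$ stands for constants that depend only on $d,\beta,\lambda,\sup|K|$. The dependence on $\mu_\circ$ is kept explicit.
\item For $P\subset\set N$ we write $z_P:=(z_i)_{i\in P}$, and we abbreviate $K_{ij}:=K(x_i,x_j)$. A function of fewer variables is also viewed as a function on $\Xd^N$. Operations on vector fields are performed componentwise.
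\end{enumerate}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} sets up the algebra, the equation for the logarithm, and one linear estimate. Proposition~\ref{prop:main} and Theorem~\ref{thm:main} are proved together in Section~\ref{sec:proof}, and Section~\ref{sec:over} deals with the overdamped case. Appendix~\ref{app} recalls the proof of the standard one-particle hypocoercive estimate.

\section{Preliminary}\label{sec:prelim}
We work in $\Hc:=L^2(M_0^{\otimes N})$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|_2$, and we use the relative densities
\[f:=F^N/M_0^{\otimes N},\qquad f^{(m)}:=F^{N,m}/M_0^{\otimes m},\qquad\rho:=\mu/M_0.\]
Note that $\|h\|_{L^2(\omega^{\otimes m})}=\|h/M_0^{\otimes m}\|_2$. Let $\pi_i$ denote integration in $z_i$ against $M_0$, and $\pi_P:=\prod_{i\in P}\pi_i$. Each $u\in\Hc$ has the orthogonal (Hoeffding) decomposition
\[u=\sum_{P\subset\set N}u_P,\qquad u_P:=\pi_{\set N\setminus P}\prod_{i\in P}(\Id-\pi_i)u.\]
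The component $u_P$ lies in the space $\Hc_P$ of functions of $z_P$ that are centered in each of these variables.

\subsection{Ergodic estimates}
The generator of one particle without interaction is
\[L:=\triangle_v-\beta v\cdot\nabla_v+v\cdot\nabla_x-\nabla A\cdot\nabla_v.\]
We use the following result of~\cite[Corollary~2.3]{CG}, also stated in~\cite[Section~3]{GS}: if $A$ is locally Lipschitz and bounded below, then the closure of $(L,C_c^\infty(\Xd))$ in $L^2(M_0)$ generates a strongly continuous contraction semigroup $e^{tL}$. This applies under~\eqref{eq:ass}. Let $\Dc$ be the domain of the closure. Cutting off first in $v$ and then in $x$ shows that $1\in\Dc$ and $L1=0$. By integration by parts and density,
\begin{equation}\label{eq:energy}
\la L\phi,1\ra=0,\qquad\la L\phi,\psi\ra+\la\phi,L\psi\ra=-2\la\nabla_v\phi,\nabla_v\psi\ra,\qquad\text{for all $\phi,\psi\in\Dc$}.
\end{equation}
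In particular, $\nabla_v$ is continuous on $\Dc$ for the graph norm. The rate $c_0$ is fixed by the following estimate, which goes back to~\cite{DMS} and is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:hypo}
There is $c_0>0$, depending only on $d,\beta,\lambda$, such that $\|e^{tL}\phi\|_2\le Ce^{-3c_0t}\|\phi\|_2$ for all $t\ge0$ and all centered $\phi\in L^2(M_0)$.
\end{lem}

To tensorize it without losing a factor $C$ per variable, we use the classical Lyapunov norm. Define a self-adjoint operator $Q$ on $L^2(M_0)$ by $Q1:=1$ and, for centered $\phi,\psi$,
\[\la Q\phi,\psi\ra:=\la\phi,\psi\ra+4c_0\int_0^\infty e^{4c_0s}\la e^{sL}\phi,e^{sL}\psi\ra\,\ddr s.\]
Then $\Id\le Q\le C\Id$. For centered $\phi,\psi\in\Dc$, integrating by parts in $s$ and using~\eqref{eq:energy}, we find
\begin{equation}\label{eq:lyap}
\la QL\phi,\psi\ra+\la Q\phi,L\psi\ra=-4c_0\la Q\phi,\psi\ra-2\la\nabla_v\phi,\nabla_v\psi\ra.
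\end{equation}
We equip $\Hc$ with the two mutually dual Hilbert norms\footnote{The Hilbert structure matters. The injective tensor norm used at the corresponding point of~\cite{BD} does not control the $L^2$ norm for $m\ge2$: for $m=2$ it is an operator norm, whereas the $L^2$ norm is a Hilbert--Schmidt norm.}
\[\|u\|^2:=\la(Q^{-1})^{\otimes N}u,u\ra,\qquad\|\Phi\|_*^2:=\la Q^{\otimes N}\Phi,\Phi\ra.\]
Since $Q1=1$, these norms are unchanged by adding dummy variables, and the projections $\pi_i$ are orthogonal for both. Moreover,
\begin{align}
\|u\|\le\|u\|_2&\le C^m\|u\|&&\text{if $u$ depends on $m$ variables},\label{eq:equiv}\\
\|uw\|&=\|u\|\|w\|&&\text{if $u,w$ depend on disjoint sets of variables},\label{eq:tensor}\\
\|K_{ij}u\|&\le C\|u\|&&\text{for all $u\in\Hc$},\label{eq:K}
\end{align}
where the last bound holds because $K_{ij}$ commutes with all factors of $Q^{\otimes N}$ except at most two.

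For $P\subset\set N$, let $\Dc_P$ be the linear span of the products $\phi^P:=\prod_{i\in P}\phi_i(z_i)$ with centered $\phi_i\in\Dc$. It is dense in $\Hc_P$. We write $L_i$ for $L$ acting on the variable $z_i$.

\begin{lem}\label{lem:tensor}
Let $P\ne\varnothing$, $\Phi\in\Dc_P$, and $\Phi(t):=(e^{tL})^{\otimes N}\Phi$. Then, with $C$ independent of $P$ and $N$,
\[\|\Phi(t)\|_*\le e^{-c_0t}\|\Phi\|_*,\qquad\sum_{i\in P}\int_0^\infty e^{c_0r}\|\nabla_{v_i}\Phi(r)\|_*\,\ddr r\le C\|\Phi\|_*.\]
\end{lem}

\begin{proof}
Let $m:=\sharp P$. Applying~\eqref{eq:lyap} in each variable $z_i$, $i\in P$, and then $\Id\ge C^{-1}Q$ in that variable,
\[\frac\ddr{\ddr t}\|\Phi(t)\|_*^2\le-4c_0m\|\Phi(t)\|_*^2-\frac1C\sum_{i\in P}\|\nabla_{v_i}\Phi(t)\|_*^2.\]
This gives the first bound, as well as $\sum_{i\in P}\int_0^\infty e^{4c_0mr}\|\nabla_{v_i}\Phi(r)\|_*^2\,\ddr r\le C\|\Phi\|_*^2$. The second bound follows by the Cauchy--Schwarz inequality, since $m\int_0^\infty e^{(2-4m)c_0r}\ddr r\le(2c_0)^{-1}$.
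\end{proof}

\subsection{Correlation functions}
Define a product on $\Hc$ by multiplying components and discarding the terms in which variables overlap:
\begin{equation}\label{eq:prod}
u\diamond w:=\sum_{P\cap S=\varnothing}u_Pw_S=\sum_{S}(\pi_Su)\,w_S.
\end{equation}
As $u_Pw_S\in\Hc_{P\cup S}$ for disjoint $P,S$, this product is associative and commutative, with unit $1$. It is the usual product for functions of disjoint sets of variables. The two expressions in~\eqref{eq:prod} show, respectively, that each $\pi_i$ is an algebra morphism, and that
\begin{equation}\label{eq:local}
K_{ij}(u\diamond w)=(K_{ij}u)\diamond w\qquad\text{if $w$ does not depend on $z_i,z_j$}.
\end{equation}
If $u_\varnothing=0$, then $u^{\diamond k}=0$ for $k>N$. For such $u$, the series
\[\Exp u:=\sum_{k\ge0}\frac{u^{\diamond k}}{k!},\qquad\Log(1+u):=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,u^{\diamond k}\]
are finite sums, and they obey the usual identities of formal power series. Since $f_\varnothing=1$, we can set
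\[g:=\Log f,\qquad\text{so that}\qquad g_\varnothing=0,\quad f=\Exp g.\]
Like $f$, the function $g$ is symmetric and depends continuously on time in $\Hc$.

\begin{lem}\label{lem:cum}
For all $1\le m\le N$,
\begin{equation}\label{eq:cum}
f^{(m)}=\Exp\Big(\sum_{P\subset\set m}g_P\Big),\qquad G^{N,m}=M_0^{\otimes m}\big(g_{\set m}+\mathbf 1_{m=1}\big).
\end{equation}
\end{lem}

\begin{proof}
The first identity follows by applying the morphism $\pi_{\set N\setminus\set m}$ to $f=\Exp g$. As $\Exp g_P=1+g_P$, it expresses $f^{(m)}$ as the sum of the products $\prod_Pg_P$ over all families of disjoint nonempty subsets of $\set m$. Completing each family with singletons, this sum equals $\sum_{\sigma\vdash\set m}\prod_{P\in\sigma}(g_P+\mathbf 1_{\sharp P=1})$. The second identity follows by comparison with~\eqref{eq:cluster}.
\end{proof}

\subsection{Equation for correlations}
All our equations consist of the free dynamics with a source term in divergence form.

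\begin{defin}
A path $u\in C(\R_+;\Hc)$ \emph{has flux} $(J_i)_{1\le i\le N}$, where $J_i\in C(\R_+;\Hc^d)$, if
\begin{equation}\label{eq:flux}
\frac\ddr{\ddr t}\la u,\Phi\ra=\sum_{i\in P}\Big(\la u,L_i\Phi\ra+\la J_i,\nabla_{v_i}\Phi\ra\Big)\qquad\text{for all $P\subset\set N$ and $\Phi\in\Dc_P$}.
\end{equation}
\end{defin}

Since $C_c^\infty(\Xd)$ is dense in $\Dc$, the weak formulation of~\eqref{eq:Liouville} implies that $f$ has flux $\frac\kappa N\sum_jK_{ij}f$. The next lemma takes the place of the BBGKY hierarchy for correlations.

\begin{lem}\label{lem:eqn}
The path $g$ has flux
\begin{equation}\label{eq:flux-g}
J_i=\frac\kappa N\sum_{j=1}^N\big(K_{ij}\Exp g^{ij}\big)\diamond\Exp(-\pi_ig^{ij}),\qquad\text{where}\quad g^{ij}:=\sum_{P:\,P\cap\{i,j\}\ne\varnothing}g_P.
\end{equation}
\end{lem}

\begin{proof}
The proof has two steps.

\step1 Product rule: if $u,w$ have fluxes $I_i,I_i'$, then $u\diamond w$ has flux $I_i\diamond\pi_iw+I_i'\diamond\pi_iu$.\\
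For a product $\phi^P\in\Dc_P$ and $i\in P$, the second expression in~\eqref{eq:prod} gives
\begin{align*}
\la u\diamond w,\phi^P\ra&=\sum_{S\subset P}\la u,\phi^{P\setminus S}\ra\la w,\phi^S\ra,\\
\la I_i\diamond\pi_iw,\nabla_{v_i}\phi^P\ra&=\sum_{S\subset P\setminus\{i\}}\la I_i,\nabla_{v_i}\phi^{P\setminus S}\ra\la w,\phi^S\ra.
\end{align*}
Differentiate the first identity in time, using~\eqref{eq:flux} for each factor. The terms containing $L\phi_i$ add up to $\la u\diamond w,L_i\phi^P\ra$, by the same identity with $\phi_i$ replaced by the centered function $L\phi_i$. By the second identity, the terms containing $I_i$ add up to $\la I_i\diamond\pi_iw,\nabla_{v_i}\phi^P\ra$, and likewise for $I_i'$.

\step2 Conclusion.\\
Let $I_i:=\frac\kappa N\sum_jK_{ij}f$. Constants have flux zero, so by Step~1 and induction $(f-1)^{\diamond k}$ has flux $k\,I_i\diamond\pi_i(f-1)^{\diamond(k-1)}$. The sum $\sum_{k\ge0}(1-f)^{\diamond k}$ is the inverse of $f$ in the algebra, that is, $\Exp(-g)$. Hence $g$ has flux
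\[I_i\diamond\pi_i\Exp(-g)=\frac\kappa N\sum_{j=1}^N(K_{ij}\Exp g)\diamond\Exp(-\pi_ig).\]
In the $j$-th term, write $g=g^{ij}+w$, where $w$ does not depend on $z_i,z_j$. By~\eqref{eq:local},
\[K_{ij}\Exp g=(K_{ij}\Exp g^{ij})\diamond\Exp w,\qquad\text{while}\qquad\Exp(-\pi_ig)=\Exp(-w)\diamond\Exp(-\pi_ig^{ij}).\]
The factors $\Exp(\pm w)$ cancel, and~\eqref{eq:flux-g} follows.
\end{proof}

\subsection{Relaxation norms}
For a continuous path $u$ and $T\ge0$, let
\[[u]_T:=\|u(T)\|+\sup_{0\le t\le T}e^{c_0t}\|u(t)-u(T)\|,\qquad\tn u:=\sum_{P\subset\set N}[u_P]_T.\]
These quantities are finite and continuous in $T$. They satisfy $\|u(t)\|\le[u]_T$ for $t\le T$, as well as $[u_P]_T\le[u]_T\le\tn u$ and $\tn{\pi_iu}\le\tn u$.

\begin{lem}\label{lem:alg}
We have $\tn{u\diamond w}\le\tn u\tn w$ and $\tn{K_{ij}u}\le C\tn u$. In particular, if $u_\varnothing=w_\varnothing=0$ and $\tn u,\tn w\le r$, then
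\begin{equation}\label{eq:exp}
\tn{\Exp u}\le e^r,\qquad\tn{\Exp u-\Exp w}\le e^r\tn{u-w}.
\end{equation}
\end{lem}

\begin{proof}
If $u,w$ depend on disjoint sets of variables, then~\eqref{eq:tensor} and the identity
\[u(t)w(t)-u(T)w(T)=u(t)\big(w(t)-w(T)\big)+\big(u(t)-u(T)\big)w(T)\]
give $[uw]_T\le[u]_T[w]_T$. Summing over components in~\eqref{eq:prod} proves the first bound, and~\eqref{eq:exp} follows from the power series. Next, $(K_{ij}u_P)_S$ vanishes unless $S$ and $P$ agree outside $\{i,j\}$. Thus $K_{ij}u_P$ has at most four nonzero components, each of norm at most $C[u_P]_T$ by~\eqref{eq:K}.
\end{proof}

\begin{lem}\label{lem:lin}
If $u$ has flux $(J_i)_i$, then for all $P\ne\varnothing$ and $T\ge0$,
\begin{equation}\label{eq:lin}
[u_P]_T\le C\|u_P(0)\|+C\max_{i\in P}\Big([(J_i)_P]_T+[(J_i)_{P\setminus\{i\}}]_T\Big).
\end{equation}
If $u$ and $(J_i)_i$ do not depend on time, the term $C\|u_P(0)\|$ can be omitted.
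\end{lem}

\begin{proof}
Denote the maximum in~\eqref{eq:lin} by $b$. For $i\in P$, let $I_i:=(J_i)_P+(J_i)_{P\setminus\{i\}}$, extended by zero to negative times. For all $s\in(-\infty,T]$ we have $\|I_i(s)\|\le b$ and $\|I_i(s)-I_i(T)\|\le be^{-c_0s}$, and therefore
\begin{equation}\label{eq:shift}
\|I_i(t-r)-I_i(T-r)\|\le2b\,e^{-c_0t}e^{c_0r}\qquad\text{for $0\le t\le T$ and $r\ge0$}.
\end{equation}
Let $\Phi\in\Dc_P$ with $\|\Phi\|_*\le1$. Then $\Phi(r)\in\Dc_P$ and $\nabla_{v_i}\Phi(r)\in(\Hc_P\oplus\Hc_{P\setminus\{i\}})^d$. Differentiating $s\mapsto\la u(s),\Phi(t-s)\ra$ by means of~\eqref{eq:flux}, we obtain Duhamel's formula
\begin{equation}\label{eq:duhamel}
\la u_P(t),\Phi\ra=\la u_P(0),\Phi(t)\ra+\sum_{i\in P}\int_0^\infty\la I_i(t-r),\nabla_{v_i}\Phi(r)\ra\,\ddr r.
\end{equation}
By Lemma~\ref{lem:tensor} and~\eqref{eq:shift}, it yields for $0\le t\le T$,
\[|\la u_P(T),\Phi\ra|\le\|u_P(0)\|+Cb,\qquad|\la u_P(t)-u_P(T),\Phi\ra|\le2e^{-c_0t}\big(\|u_P(0)\|+Cb\big).\]
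The supremum over $\Phi$ gives~\eqref{eq:lin}. In the stationary case, let $t\uparrow\infty$ in~\eqref{eq:duhamel}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Size and relaxation of correlations}
We first bound all correlation functions at once.

\begin{prop}\label{prop:g}
There are $R\ge1$ and $\kappa_0>0$, depending only on $d,\beta,\lambda,\sup|K|,\|\mu_\circ\|_{L^2(\omega)}$, such that for all $\kappa\in[0,\kappa_0]$, $N\ge1$, and $T\ge0$,
\begin{equation}\label{eq:g}
\sum_{P\ni1}[g_P]_T=\sum_{m=1}^N\binom{N-1}{m-1}[g_{\set m}]_T\le R,\qquad[\rho-1]_T\le R.
\end{equation}
\end{prop}

\begin{proof}
The equality holds by symmetry. Set $r_\circ:=\|\mu_\circ\|_{L^2(\omega)}\ge1$ and $y(T):=\sum_{P\ni1}[g_P]_T$.

\step1 Bound on $g$.\\
Chaotic data correspond to $g(0)=\sum_i(\rho(0,z_i)-1)$, so $y(0)=\|\rho(0)-1\|\le r_\circ$. Apply Lemma~\ref{lem:lin} to $g$, with the flux~\eqref{eq:flux-g} and with $P\ni1$. By symmetry, the maximum in~\eqref{eq:lin} is attained at $i=1$. As $P$ ranges over the sets containing $1$, the sets $P$ and $P\setminus\{1\}$ run through each subset of $\set N$ exactly once. Summing over $P$ thus gives
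\[y(T)\le Cr_\circ+C\tn{J_1}.\]
By symmetry again, $\tn{g^{1j}}\le2y(T)$, so Lemma~\ref{lem:alg} yields $\tn{J_1}\le C\kappa e^{4y(T)}$. Hence, for some constant $C_1\ge1$,
\begin{equation}\label{eq:scalar}
y(T)\le C_1r_\circ+C_1\kappa e^{4y(T)}\qquad\text{for all $T\ge0$}.
\end{equation}
Choose $R:=2C_1r_\circ$ and $\kappa_0<e^{-4R}$. Then~\eqref{eq:scalar} excludes the value $y(T)=R$. As $y$ is continuous and $y(0)<R$, we get $y(T)<R$ for all $T$.

\step2 Bound on $\rho$.\\
This bound does not involve $N$, so we may assume $N\ge2$. By~\eqref{eq:VFP}, the path $\rho$, viewed as a function of $z_1$, has flux
\begin{equation}\label{eq:flux-rho}
\big(\kappa\,\pi_2(K_{12}\rho^{\otimes2}),0,\ldots,0\big).
\end{equation}
Lemmas~\ref{lem:alg} and~\ref{lem:lin} give $[\rho-1]_T\le Cr_\circ+C\kappa(1+[\rho-1]_T)^2$. If $C_1$ was taken large enough, $[\rho-1]_T$ thus satisfies~\eqref{eq:scalar} too, and we conclude in the same way.
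\end{proof}

\subsection{Cross error estimates for marginals}
We now compare $f^{(m)}$ and $\rho^{\otimes m}$ through their logarithms.

\begin{prop}\label{prop:f}
After decreasing $\kappa_0$, with the same dependence, we have for all $\kappa\in[0,\kappa_0]$, $1\le m\le N$, and $T\ge0$,
\begin{equation}\label{eq:f}
\tn{f^{(m)}}\le e^{mR},\qquad\tn{f^{(m)}-\rho^{\otimes m}}\le3Rm^2e^{mR}N^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Set $\delta:=[f^{(1)}-\rho]_T=[g_{\{1\}}-(\rho-1)]_T$, and note that $\delta\le2R$.

\step1 Reduction to $m=1$.\\
We have $f^{(m)}=\Exp u$ and $\rho^{\otimes m}=\Exp w$, with $u:=\sum_{P\subset\set m}g_P$ and $w:=\sum_{i\le m}(\rho(z_i)-1)$. By~\eqref{eq:g} and symmetry, $\tn u,\tn w\le mR$. For $2\le k\le m$ we have $\binom mk\le(\frac mN)^2\binom Nk\le\frac{m^2}N\binom{N-1}{k-1}$, so~\eqref{eq:g} also gives
\[\tn{u-w}=m\delta+\sum_{k=2}^m\binom mk[g_{\set k}]_T\le m\delta+m^2RN^{-1}.\]
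From~\eqref{eq:exp}, we deduce the first bound in~\eqref{eq:f}, together with
\begin{equation}\label{eq:red}
\tn{f^{(m)}-\rho^{\otimes m}}\le e^{mR}\big(m\delta+m^2RN^{-1}\big).
\end{equation}

\step2 Proof that $\delta\le2RN^{-1}$.\\
We may assume $N\ge2$. Apply Lemma~\ref{lem:lin} with $P=\{1\}$ to $f-\rho(z_1)$. The corresponding component is $f^{(1)}-\rho$, which vanishes initially. The first entry of the flux only appears in~\eqref{eq:lin} through its average in $z_2,\ldots,z_N$. By~\eqref{eq:flux-rho} and symmetry, this average equals
\[\kappa\,\pi_2\big(K_{12}(f^{(2)}-\rho^{\otimes2})\big)+\frac\kappa N\Big(K_{11}f^{(1)}-\pi_2(K_{12}f^{(2)})\Big).\]
Lemma~\ref{lem:alg} and Step~1 then give $\delta\le C\kappa e^{2R}(\delta+RN^{-1})$. If $C\kappa_0e^{2R}\le\frac12$, the claim follows, and inserting it into~\eqref{eq:red} proves~\eqref{eq:f}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}
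If $[u]_T\le b$ for all $T$, then $\|u(t)-u(T)\|\le be^{-c_0t}$ whenever $t\le T$, so $u$ has a limit $u(\infty)$ in $\Hc$. If $u$ depends on $m$ variables, then~\eqref{eq:equiv} gives for all $t\ge0$,
\begin{equation}\label{eq:limit}
\|u(t)\|_2\le C^mb,\qquad\|u(t)-u(\infty)\|_2\le C^mb\,e^{-c_0t}.
\end{equation}

\step1 Identification of the limits.\\
By~\eqref{eq:g} and~\eqref{eq:f}, the paths $\rho$ and $f=f^{(N)}$ converge. Passing to the limit in the weak formulations on $[t,t+1]$ shows that the probability densities $M:=M_0\,\rho(\infty)$ and $M^N:=M_0^{\otimes N}f(\infty)$ are steady states of~\eqref{eq:VFP} and~\eqref{eq:Liouville}.

Uniqueness for small $\kappa$ follows from the stationary case of Lemma~\ref{lem:lin}. Indeed, let $u$ be the difference of the relative densities of two steady states of~\eqref{eq:Liouville}. Then $u_\varnothing=0$, and $u$ has flux $\frac\kappa N\sum_jK_{ij}u$. Each component of $K_{ij}u$ involves at most four components of $u$, so $\max_P\|u_P\|\le C\kappa\max_P\|u_P\|$, and $u=0$. Similarly, the relative density $\bar\rho$ of a steady state of~\eqref{eq:VFP} has a flux bounded pointwise by $\kappa\bar\rho\sup|K|$. Hence $\|\bar\rho\|\le1+C\kappa\|\bar\rho\|$, so $\|\bar\rho\|\le2$. Two such densities therefore satisfy
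\[\|\bar\rho-\tilde\rho\|\le C\kappa\|\bar\rho^{\otimes2}-\tilde\rho^{\otimes2}\|\le4C\kappa\|\bar\rho-\tilde\rho\|,\]
and they coincide.

\step2 Conclusion.\\
Correlation functions are tensor polynomials in the marginals, so $G_t^{N,m}\to C^{N,m}$ as $t\uparrow\infty$. Since $\binom{N-1}{m-1}\ge(N/m)^{m-1}$, Propositions~\ref{prop:g} and~\ref{prop:f} give for all $T\ge0$,
\[[f^{(m)}-\rho^{\otimes m}]_T\le3Rm^2e^{mR}N^{-1},\qquad[g_{\set m}]_T\le Rm^{m-1}N^{1-m},\qquad[f^{(m)}]_T\le e^{mR}.\]
Apply~\eqref{eq:limit} to these three paths, and recall~\eqref{eq:cum}. The second bound in~\eqref{eq:limit} yields~\eqref{eq:main1}, \eqref{eq:main2}, and Proposition~\ref{prop:main}(ii), respectively. The first bound yields Proposition~\ref{prop:main}(i).\qed

\section{Overdamped setting}\label{sec:over}
Proposition~\ref{prop:main} and Theorem~\ref{thm:main} also hold for the dynamics
\[\ddr X^i_t=\Big(-\nabla A(X^i_t)+\frac\kappa N\sum_{j=1}^NK(X^i_t,X^j_t)\Big)\ddr t+\sqrt2\,\ddr B^i_t\]
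and its McKean--Vlasov limit, with $\Xd=\R^d$ and $\omega=e^A$. This recovers~\cite[Theorem~1.4]{BD}. Indeed, the operator $L$ entered the proof only through the core property, the identities~\eqref{eq:energy}, and Lemma~\ref{lem:hypo}. Take now $L=\triangle-\nabla A\cdot\nabla$ and replace $\nabla_v$ by $\nabla_x$. This operator is essentially self-adjoint on $C^\infty_c(\R^d)$ in $L^2(M_0)$ for locally Lipschitz $A$, see~\cite[Theorem~3.1]{Wie}. It satisfies~\eqref{eq:energy}, and Lemma~\ref{lem:hypo} follows from the Poincar\'e inequality for uniformly log-concave measures. The rest of the proof is unchanged.

\appendix
\section{One-particle hypocoercivity}\label{app}
Lemma~\ref{lem:hypo} is usually stated under an additional growth condition on $\nabla^2A$, as in~\cite{DMS,GS}. It is noted in~\cite{BD} that convexity makes this condition unnecessary. We include a proof, following the method of~\cite{DMS}.

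\begin{proof}[Proof of Lemma~\ref{lem:hypo}]
Let $\Pi$ denote the Gaussian average in $v$, write $\tilde\phi:=\phi-\Pi\phi$, and let $\Lambda:=-\triangle_x+\beta\nabla A\cdot\nabla_x$. The letter $w$ stands for functions of $x$ in $C_c^\infty(\R^d)$.

\step1 An auxiliary operator.\\
Integrating by parts and using~\eqref{eq:ass}, after mollifying $A$ if needed, we get Bochner's inequality
\begin{equation}\label{eq:bochner}
\|\nabla^2w\|_2^2+\beta\lambda\|\nabla w\|_2^2\le\|\Lambda w\|_2^2.
\end{equation}
The functions $\Lambda w$ are dense among centered functions of $x$ in $L^2(M_0)$. Indeed, if $h(x)$ is orthogonal to all of them, then $p:=he^{-\beta A}$ solves $\triangle p=-\beta\Div(p\nabla A)$. Hence $h\in H^1_{\mathrm{loc}}$ and $\Div(e^{-\beta A}\nabla h)=0$. Testing with $\chi^2h$ gives $\|\chi\nabla h\|_2\le2\|h\nabla\chi\|_2$ for every cut-off $\chi$, so $h$ is constant.

We can therefore define a bounded operator $B$ on centered functions by setting $B\psi:=v\cdot\nabla w$ when $\Pi\psi=\Lambda w$, and extending by continuity. It satisfies
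\begin{equation}\label{eq:B}
\Pi B=0,\qquad\beta\la B\psi,v\cdot\nabla w\ra=\la\psi,w\ra\quad\text{for all centered $\psi$ and all $w$}.
\end{equation}

\step2 Conclusion.\\
For centered $\phi\in\Dc$, integration by parts gives
\begin{align*}
\la L\phi,w\ra&=-\la\tilde\phi,v\cdot\nabla w\ra,\\
\la L\phi,v\cdot\nabla w\ra&=\beta^{-1}\la\Pi\phi,\Lambda w\ra-\big\la\tilde\phi,\,(v\otimes v-\beta^{-1}\Id):\nabla^2w+\beta v\cdot\nabla w\big\ra.
\end{align*}
Combine the first identity with~\eqref{eq:B} for $\psi=L\phi$, and let $v\cdot\nabla w\to BL\phi$. This yields $\|BL\phi\|_2\le\beta^{-1}\|\tilde\phi\|_2$, hence $|\la\phi,BL\phi\ra|\le\beta^{-1}\|\tilde\phi\|_2^2$. In the second identity, let $\Lambda w\to\Pi\phi$ and use~\eqref{eq:bochner}, to get
\[\la L\phi,B\phi\ra\ge\beta^{-1}\|\Pi\phi\|_2^2-C\|\tilde\phi\|_2\|\Pi\phi\|_2.\]
The Gaussian Poincar\'e inequality reads $\|\nabla_v\phi\|_2^2\ge\beta\|\tilde\phi\|_2^2$. Along the semigroup, the functional $\mathcal E:=\|\phi\|_2^2-\varepsilon\la\phi,B\phi\ra$ thus satisfies, by~\eqref{eq:energy},
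\[\frac{\ddr\mathcal E}{\ddr t}\le-\Big(2\beta-\frac\varepsilon\beta\Big)\|\tilde\phi\|_2^2-\frac\varepsilon\beta\|\Pi\phi\|_2^2+C\varepsilon\|\tilde\phi\|_2\|\Pi\phi\|_2.\]
For $\varepsilon>0$ small enough, depending only on $d,\beta,\lambda$, we have $\frac12\|\phi\|_2^2\le\mathcal E\le2\|\phi\|_2^2$, and the right-hand side is at most $-6c_0\mathcal E$ for some $c_0>0$. The lemma follows by Gr\"onwall's inequality and density.
\end{proof}

\end{document}
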